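# Grazing collisions and the localization of the leading Lyapunov vector in hard-ball fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of hard disks show that the perturbation belonging to the maximum Lyapunov exponent involves a vanishing fraction of the particles. The number of active particles has been fitted by a power of the particle number $N$. We prove a stronger localization law for hard balls with arbitrarily weak noise, in any dimension $d\ge2$ and at any activity. Any fixed fraction of the squared norm is carried by at most $\exp(C\sqrt{\ln N})$ particles, uniformly in time. The active fraction is therefore $N^{-1+o(1)}$, which is the smallest possible power. The cause is the divergent mean-square amplification at grazing collisions. Without noise we prove that a random initial perturbation is localized at every fixed positive time. The long-time limit of the noise-free system remains open.

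## 1 Lyapunov vectors

A generic infinitesimal perturbation $\delta\Gamma$ of a chaotic fluid turns, in the course of time, into the subspace belonging to the maximum Lyapunov exponent $\lambda_1$. Particle $i$ contributes $\delta_i^2=|\delta r_i|^2+|\delta p_i|^2$ to its squared norm. Localization is measured by $C_{1,\Theta}$, the smallest fraction of the components of $\delta\Gamma$ that carries, on average, a fraction $\Theta$ of the squared norm [1]. Posch and Forster [2] found by extrapolating simulation data that $C_{1,0.9}$ vanishes in the thermodynamic limit. Later work described the decrease by a power law [3,4]. For hard disks at density $0.7$ the fit is $C_{1,0.98}\approx25N^{-0.76}$ [3], which corresponds to a number of active particles growing as $N^{0.24}$.

Explanations have been given in terms of the clock model of a dilute gas [5,6] and of an analogy with growing interfaces [7]. We know of no proof for a fluid. The closest rigorous result is due to Vargas [8], who showed that directed lattice polymers with independent site weights of infinite mean concentrate on a few points. We take from his work the idea that a divergent mean forces localization. His proof needs positive weights, a homogeneous environment and a bound on the growth rate that is uniform in the volume. None of these is available here.

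We consider hard balls in a periodic cube of side $L$ in $d\ge2$ dimensions. The mass, the diameter and the temperature are unity, and the initial state is drawn from the grand canonical ensemble with an arbitrary activity $z>0$. We write $\ell=\ln L$. The positive constants $c$ and $C$ may change from line to line. They depend only on $d$, $z$ and the noise strength introduced below, and $L$ is always large.

Between collisions, $\delta\dot r_i=\delta p_i$ and $\delta\dot p_i=0$. At a collision of $i$ and $j$ let $n=r_i-r_j$ and $w=v_i-v_j$, with $n\cdot w=-|w|\cos\varphi$, and let $\xi=\delta r_i-\delta r_j$. The linearized collision map [9] is

$$
\delta r_i'=\delta r_i-(n\cdot\xi)\,n,\qquad
\delta p_i'=\delta p_i-\big(n\cdot(\delta p_i-\delta p_j)\big)\,n+\kappa ,
\tag{1}
$$

with the opposite changes for $j$, where

$$
\kappa=-\gamma\,|w|\,(n\cdot\xi)\,n+\big[(n\cdot\xi)\,w-(n\cdot w)\,\xi-(w\cdot\xi)\,n\big],\qquad \gamma=\frac1{\cos\varphi}.
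\tag{2}
$$

The square bracket has length at most $3|w||\xi|$. In equilibrium the impact parameter $b$, the tangential part of $w/|w|$, is uniform in the unit ball of $\mathbb R^{d-1}$ and independent of $|w|$. Since $\gamma=(1-|b|^2)^{-1/2}$, the probability of $\gamma>r$ decays as $r^{-2}$. The mean of $\gamma^2$ diverges logarithmically.

The noise has a strength $h\in(0,1]$, which may be arbitrarily small. Immediately before each collision, and again immediately after it, the following three steps are carried out with $v_i+v_j$ and the sign of $n\cdot w$ held fixed.

1. The impact parameter performs Brownian motion for a time $h^2$, with reflection at the rim of the unit ball.
2. If $|w|<h$, the speed $|w|$ is redrawn from its equilibrium distribution at collisions, conditioned on $|w|<h$.
3. For each partner, the complex vector $\delta r+\mathrm i\,\delta p$ is multiplied by an independent random unitary matrix, uniformly distributed among those within distance $h$ of the identity.

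In addition, a thermostat [10] redraws the velocity of each particle from the Maxwell distribution at rate $h$. All random changes of velocity are treated as additive kicks, which leave $\delta\Gamma$ unchanged.

Steps 1 and 2 preserve the equilibrium distribution of collisions, so the noise creates no excess of grazing collisions. The sequence of collisions and kicks preserves a finite measure. By Poincaré recurrence these events do not accumulate, and the Gibbs state is stationary. Step 3 is symplectic and changes none of the numbers $\delta_i^2$. As $h\to0$, the Newtonian flow and its tangent dynamics are recovered on finite time intervals.

**Theorem 1.** *Let $h>0$. There is a constant $C$ such that the following holds for every nonzero initial perturbation, every $t\ge\ell^{C}$ and every $s$ with $\sqrt\ell\le s\le\ell$. With probability at least $1-e^{-s/2}$, a set of at most $e^{6s}$ particles carries a fraction at least $1-C\ell/s^2$ of $|\delta\Gamma(t)|^2$.*

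The bound is uniform in $t$. It therefore applies to long-time averages at fixed $L$, that is, to the perturbation associated with $\lambda_1$. We shall see that $N$ is of order $L^d$. Choosing $s^2=2C\ell/(1-\Theta)$ then gives, for every $\Theta<1$,

$$
C_{1,\Theta}\le\frac{\exp\big(C_\Theta\sqrt{\ln N}\big)}{N}=N^{-1+o(1)} .
\tag{3}
$$

At least one component is always needed, so the exponent $-1$ is optimal. In particular, no law $N^{-\eta}$ with $\eta<1$ can be the asymptotic one for a weakly noisy fluid.

For the noise-free system we obtain a result with the limit $L\to\infty$ taken first.

**Theorem 2.** *Let there be no noise. Let $\delta p_i(0)=0$, and let the $\delta r_i(0)$ be independent, uniformly distributed unit vectors. For every fixed $t>0$ and $\Theta<1$, the smallest fraction of the particles that carries a fraction $\Theta$ of $|\delta\Gamma(t)|^2$ tends to zero in probability as $L\to\infty$.*

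Theorem 1 is proved in Sections 2–4, and Theorem 2 in Section 5.

## 2 The reference trajectory

We first collect some properties of the Gibbs state [11]. The $m$-particle correlation function is at most $z^m$ times a product of Maxwellians. The mean number of collisions with a given property, per unit time, is a flux integral over the contact surface. For a property of $w$ it is at most $CL^d$ times the probability of that property in the equilibrium distribution of collisions.

A ball of large radius $D$ contains $cD^d$ well-separated cells, so its partition function is at least $e^{cD^d}$. The probability that such a ball contains no particle center is at most the inverse partition function of the concentric ball of radius $D-1$, and hence at most $e^{-cD^d}$. The same lower bound for the whole box shows that $N\ge cL^d$, except with exponentially small probability. The hard cores give $N\le CL^d$.

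For short times the fluid splits into small groups, as in Sinai's cluster dynamics [12]. Given $V\ge1$, we divide time into steps of length $\tau=c_0/V$. At the beginning of each step we link particles whose distance is at most $1+2V\tau$, and we call the connected components *groups*. There are $m^{m-2}$ trees on $m$ labelled vertices, and each link confines a particle to a shell of volume at most $Cc_0$. For a small constant $c_0$, the mean number of linked trees on $m$ particles is therefore at most

$$
L^dz^m\,\frac{m^{m-2}}{m!}\,(Cc_0)^{m-1}\le CL^de^{-m}.
\tag{4}
$$

Two particles that each travel at most $V\tau$ during a step can collide only if they belong to the same group.

By the *reference trajectory* we mean the positions and velocities between collisions. It does not include the intermediate velocity with which a collision is actually performed. Put

$$
T_0=2\ell^{2d+4},\qquad k=\lceil\ell\rceil,\qquad T=(k+1)T_0 ,
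$$

and fix $t\ge 2T$. The *cone* of particle $i$ is the set of collisions in $(t-T,t]$ from which $i$ can be reached at time $t$ by following particles forward in time and changing particles at collisions.

**Lemma 1.** *Except with probability $1/L$, the reference trajectory has the following properties.*

*(a) Every particle collides in every subinterval of $[t-T,t]$ of length $T_0$.*

*(b) Every cone contains at most $\ell^C$ collisions and meets at most $\ell^C$ other cones.*

*Proof.* (a) Consider an interval of length $\ell^{2d+4}$. Adding a particle without overlap multiplies the Gibbs weight by $z$ times a Maxwellian. A particle that does not collide has no effect on the others. The mean number of particles without a collision in the interval is therefore $zL^d$ times the probability that a test particle never overlaps a ball. This test particle starts at a uniform position, is subject to the thermostat, and moves independently of the fluid.

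We fix the motion of the fluid and cut the interval into $\ell^{2d+2}$ blocks of length $\ell^2$. In each block, with probability at least $1/2$, the test particle is kicked during the first half and is kicked at most $2h\ell^2$ times in all. Let $y$ be its position at the first kick. Given the kick times, its displacement from $y$ to the end of the block is an isotropic Gaussian. The variance is the sum of the squared durations of the straight pieces, which lies between $c\ell^2$ and $\ell^4$ by the Cauchy–Schwarz inequality.

If some ball is within distance $\ell$ of $y$ at the end of the block, the test particle then overlaps it with probability at least $c\ell^{-2d}$. Since $y$ is uniform and independent of the fluid, the unconditional probability that there is no such ball is at most $e^{-c\ell^d}$. The test particle thus avoids all balls with probability at most

$$
(1-c\ell^{-2d})^{\ell^{2d+2}}+\ell^{2d+2}e^{-c\ell^d}\le e^{-c'\ell^2}.
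$$

Summing over consecutive intervals of length $T_0/2$ gives (a).

(b) The mean number of speeds above $\ell$ that are present at time $t-T$, or are produced later by collisions and kicks, is at most $CL^dTe^{-\ell^2/4}$. We may therefore assume that there are none and use groups with $V=\ell$. By (4) we may also assume that every group has at most $\ell^2$ members. Its diameter is then at most $C\ell^2$, much less than $L$.

To bound the number of collisions in a group during a step we use the virial, as in [13]. Let $G=\sum(r_i-r_0)\cdot v_i$, where the sum runs over the group and $r_0$ is the initial position of one member. We have $|G|\le C\ell^5$, and $G$ increases during free flight. A thermostat kick changes $G$ by at most $C\ell^3$. The group receives at most $\ell^2$ kicks during the step, except with probability $e^{-\ell^2}$.

A collision, including its noise, increases $G$ by $n\cdot(w_{\rm out}-w_{\rm in})/2\ge n\cdot w_{\rm out}/2$. By steps 1 and 2 of the noise, this increase exceeds $c$ with probability at least $c$, whatever the past. The sum of these increases is at most $C\ell^5$. A binomial tail bound shows that the group has at most $\ell^6$ collisions during the step, except with probability $e^{-c\ell^6}$. All these exceptional probabilities remain negligible when summed over groups and steps.

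Going backward in time, a cone extends by at most $C\ell^2$ in each step. It therefore stays within distance $C\ell^2(T/\tau+1)\le\ell^C$ of its particle. The hard cores allow only $\ell^C$ particles, and hence only $\ell^C$ groups, within twice this distance. This proves (b). ∎

## 3 Grazing collisions

In this section and the next we fix a reference trajectory with the properties of Lemma 1, and we fix $\delta\Gamma(t-T)$. Probabilities refer to what is still random. For each collision $\alpha$ this consists of the relative velocity with which it is performed and the four unitary matrices of step 3. We call these the *hidden variables* of $\alpha$.

The later motion depends on a collision only through its outgoing velocities. The hidden variables of different collisions are therefore independent under our conditioning.

Given the incoming and outgoing impact parameters, the hidden one has a density proportional to a product of two heat kernels of the unit ball. This density lies between two positive constants. Consequently

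$$
\mathsf P(\gamma_\alpha>r)\le Cr^{-2}\quad(r>0),\qquad
\gamma_\alpha\ \text{has density at least }\ cr^{-3}\ \text{at every }r\ge2 .
\tag{5}
$$

Let $u_\alpha=\max(|w_{\rm in}|,h)$. The hidden speed is at most $u_\alpha$, and it is at least $u_\alpha/2$ with probability at least $c$. The hidden impact parameter, the hidden speed and the unitary matrices are mutually independent.

Now fix a particle $i$, and write

$$
f=(\delta r_i(t),\delta p_i(t)),\qquad X=|f|^2,\qquad M(x)=\mathsf E\min(X,x).
$$

The next lemma says that the mean weight of the particle is dominated by its rare large values, at every level down to a negligible probability.

**Lemma 2.** *Let $\sqrt\ell\le s\le\ell$, let $x>0$, and put $x'=e^{4s}x$. Then*

$$
M(x)\le \frac{C_0\,\ell}{s^2}\,\big(M(x')+L^{-9d}x'\big),
\tag{6}
$$

*where $C_0$ depends only on $d$, $z$ and $h$.*

*Proof.* All sums over $\alpha$ run over the cone of $i$. For each such collision, linearity gives

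$$
f=A_\alpha+R_\alpha K_\alpha\zeta_\alpha .
\tag{7}
$$

Here $\zeta_\alpha\in\mathbb R^{4d}$ is the perturbation of the two partners on arrival, and $K_\alpha$ is the collision matrix including step 3. The matrix $R_\alpha$ maps the outgoing perturbation of the pair to its contribution to $f$. The term $A_\alpha$ is the contribution of the perturbations that all other particles have at that instant.

None of $A_\alpha$, $R_\alpha$ and $\zeta_\alpha$ depends on the hidden variables of $\alpha$. We write $\mathsf E_\alpha$ and $\mathsf P_\alpha$ for averages over these variables alone, and we define

$$
J_\alpha=u_\alpha^2\,\|R_\alpha\|^2\,|\zeta_\alpha|^2 .
$$

By (1) and (2), and because $u_\alpha\ge h$, there is a constant $C_1\ge1$ with

$$
\|K_\alpha\|\le C_1\gamma_\alpha u_\alpha,\qquad
|R_\alpha K_\alpha\zeta_\alpha-\gamma_\alpha B_\alpha|\le C\sqrt{J_\alpha}.
\tag{8}
$$

The vector $B_\alpha$ comes from the first term of (2) and is independent of $\gamma_\alpha$. Explicitly,

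$$
B_\alpha=|w|\,(e_1\cdot U^-\zeta_\alpha)\,R_\alpha U^+e_2 .
$$

Here $U^-$ and $U^+$ denote step 3 before and after the collision. In the coordinates $(\delta r_i,\delta p_i;\delta r_j,\delta p_j)$ of the colliding pair, $e_1=(n,0;-n,0)$ and $e_2=(0,-n;0,n)$.

Under step 3 the component of each partner ranges independently over an open piece of a sphere in $\mathbb R^{2d}$. The possible values of $(U^-)^Te_1$ therefore span $\mathbb R^{4d}$, and so do those of $U^+e_2$. Their second-moment matrices are positive definite, with eigenvalues that do not depend on $n$. It follows that $\mathsf E_\alpha|B_\alpha|^2\ge cJ_\alpha$. Since also $|B_\alpha|^2\le CJ_\alpha$, we obtain

$$
\mathsf P_\alpha\big(|B_\alpha|^2\ge cJ_\alpha\big)\ge c .
\tag{9}
$$

*An upper bound on the influence of all collisions.* Suppose that $|B_\alpha|^2\ge cJ_\alpha$, and let $e^s\le r\le e^{2s}$. As $\gamma$ ranges over $[r,2r]$, the length $|A_\alpha+\gamma B_\alpha|$ is at least $r|B_\alpha|/4$ on at least half of this interval. There, by (8), $X\ge cr^2J_\alpha$. By (5) this set of values of $\gamma_\alpha$ has probability at least $cr^{-2}$.

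Since $x'\ge r^2x$, each such interval contributes at least $c\min(J_\alpha,x)$ to $\mathsf E_\alpha\min(X,x')$. We can choose at least $s$ disjoint intervals. With (9), this gives

$$
\mathsf E_\alpha\big[\min(X,x');\ \gamma_\alpha\ge e^s\big]\ge cs\,\min(J_\alpha,x).
\tag{10}
$$

Only a few collisions in the cone can have $\gamma_\alpha\ge e^s$ at once. By (5), Lemma 1(b) and independence, the probability that $m$ or more of them do so is at most $(C\ell^Ce^{-2s})^m\le e^{-ms}$. We take $m=\lceil10d\ell/s\rceil$, average (10), and sum over $\alpha$. The left side is then at most $mM(x')+\ell^CL^{-10d}x'$. Hence

$$
S:=\sum_\alpha\mathsf E\min(J_\alpha,x)\le\frac{C\ell}{s^2}\,\big(M(x')+L^{-9d}x'\big).
\tag{11}
$$

Next we split the range of $\gamma_\alpha$ at $L^{10d}$. Below this value we use $\min(\gamma_\alpha^2J_\alpha,x)\le\gamma_\alpha^2\min(J_\alpha,x)$, and the truncated mean of $\gamma_\alpha^2$ is at most $C\ell$ by (5). Above it we use the bound $x$. This gives

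$$
\sum_\alpha\mathsf E\min(\gamma_\alpha^2J_\alpha,x)\le C\ell\,S+L^{-19d}x .
\tag{12}
$$

*A chain of dominant collisions.* Put $a=1/(4C_1)$. We call a collision

- *strong* if $\gamma_\alpha\sqrt{J_\alpha}\ge a|f|$;
- *pivotal* if $|A_\alpha|<a|f|$;
- *ambiguous* if it is strong but not pivotal.

Ambiguous collisions carry little weight. If $\alpha$ is ambiguous, then $X\le|A_\alpha|^2/a^2$. Moreover, by (7) and (8),

$$
|A_\alpha|\le|f|+C_1\gamma_\alpha\sqrt{J_\alpha}\le C\gamma_\alpha\sqrt{J_\alpha}.
$$

For $A_\alpha\ne0$, the last inequality has $\mathsf P_\alpha$-probability at most $CJ_\alpha/|A_\alpha|^2$ by (5). For $A_\alpha=0$ an ambiguous collision requires $X=0$. In both cases

$$
\mathsf E_\alpha\big[\min(X,x);\ \alpha\text{ ambiguous}\big]\le C\min(J_\alpha,x).
\tag{13}
$$

Now suppose that $f\ne0$ and that no collision in the cone is ambiguous. We claim that there are at least $k$ strong collisions.

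The last collision of particle $i$ has $A_\alpha=0$, so it is pivotal, and it is strong by (8). Let $\alpha$ be any pivotal collision later than $t-T+T_0$. Then $|R_\alpha K_\alpha\zeta_\alpha|\ge|f|/2$. The vector $\zeta_\alpha$ is the sum of two parts, one for each partner, and one of these parts contributes at least $|f|/4$ in length to $f$.

By Lemma 1(a), that partner had its previous collision $\beta$ at most $T_0$ earlier. Between $\beta$ and $\alpha$ its perturbation evolved freely and affected no other particle. Its contribution to $f$ is therefore $R_\beta PK_\beta\zeta_\beta$, where $P$ projects onto that partner. By (8),

$$
|f|/4\le C_1\gamma_\beta\sqrt{J_\beta}.
$$

Thus $\beta$ is strong. Since it is not ambiguous, it is pivotal, and the argument can be repeated. Each repetition goes back by at most $T_0$, so we obtain $k$ distinct strong collisions, as claimed.

On the event just considered we therefore have

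$$
ka^2\min(X,x)\le\sum_\alpha\min(\gamma_\alpha^2J_\alpha,x).
$$

The event that some collision is ambiguous is controlled by the sum of (13) over $\alpha$. Using (12) and $k\ge\ell$, we conclude that

$$
M(x)\le CS+\frac{C\ell S+L^{-19d}x}{ka^2}\le C'S+L^{-18d}x .
$$

Together with (11), this proves (6). ∎

## 4 The maximum exponent

It remains to turn the statement about averages in Lemma 2 into a statement about a single vector. We keep the conditioning of Section 3 and write $X_i=\delta_i^2(t)$. Define

$$
D(x)=\sum_i\min(X_i,x),\qquad\overline D(x)=\mathsf E\,D(x),\qquad\varepsilon=C_0\ell/s^2 .
$$

We may assume $\varepsilon<1/8$, since otherwise Theorem 1 is empty for $C\ge8C_0$.

Each $X_i$ depends only on the hidden variables in its own cone. By Lemma 1(b) it is independent of each of the other $X_j$, with at most $\ell^C$ exceptions. Every term of $D(x)$ lies between $0$ and $x$. Hence

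$$
\operatorname{Var}D(x)\le\ell^C\,x\,\overline D(x).
\tag{14}
$$

The function $\overline D(x)/x$ is continuous and nonincreasing, and it tends to zero as $x\to\infty$. As $x\to0$ it tends to the mean number of particles with $X_i>0$. If this mean is at most $e^{5s}$, Markov's inequality shows that the whole vector sits on at most $e^{6s}$ particles, except with probability $e^{-s}$. Nothing more is needed in that case.

Otherwise we choose $x$ with $\overline D(x)=e^{5s}x$ and put $x'=e^{4s}x$. We sum (6) over the particles. Since $NL^{-9d}x'\le x$, we get $\overline D(x)\le\varepsilon(\overline D(x')+x)$, and therefore

$$
\overline D(x')\ge\frac{e^{5s}x}{2\varepsilon}.
$$

We now apply Chebyshev's inequality with (14) at the levels $x$ and $x'$. Except with probability $C\ell^Ce^{-s}$,

$$
D(x)\le2e^{5s}x,\qquad D(x')\ge\frac{e^{5s}x}{4\varepsilon}.
\tag{15}
$$

The number of particles with $X_i\ge x$ is at most $D(x)/x\le2e^{5s}\le e^{6s}$. By (15), all the other particles together carry at most

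$$
D(x)\le8\varepsilon D(x')\le8\varepsilon\,|\delta\Gamma(t)|^2 .
$$

The total exceptional probability, including that of Lemma 1, is at most $C\ell^Ce^{-s}+1/L$. For $\sqrt\ell\le s\le\ell$ and large $L$ this is less than $e^{-s/2}$. Theorem 1 follows. ∎

The argument uses grazing collisions to rule out a broad profile. It does not assert that they cause the individual jumps of an already localized vector. Taniguchi and Morriss [6] found no excess of grazing collisions at such jumps in dilute narrow channels, and this is compatible with Theorem 1.

## 5 Newtonian dynamics

We now switch off the noise and prove Theorem 2. We show that $|\delta\Gamma(t)|^2/L^d$ diverges, while the contribution of a typical particle stays bounded.

*The norm diverges.* We use the standard monotone form $Q=\sum_i\delta r_i\cdot\delta p_i$ (see, for example, [14]). It grows at the rate $\sum_i|\delta p_i|^2$ during free flight and does not decrease at collisions. Since $Q(0)=0$, we have for $0<\theta<\min(t/2,1/4)$

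$$
|\delta\Gamma(t)|^2\ge2Q(t)\ge2\int_\theta^{2\theta}\sum_i|\delta p_i|^2\,dt' .
\tag{16}
$$

Choose $cL^d$ cubes of side $10$ at mutual distances of at least $1$. Given the particles outside the cubes, the contents of different cubes are independent. The conditional partition function of each cube is at most $e^{10^dz}$.

Fix an integer $K$, and let $r$ range over $2^5,\dots,2^{K+4}$. We say that a cube contains an *$r$-pair* if the following conditions hold.

- The cube contains exactly two particles, both within distance $2$ of its center.
- Their relative speed lies in $[1,2]$.
- Their straight paths lead within time $\theta$ to a collision with $r\le\gamma<2r$ and $|n\cdot\xi|\ge1$.

The conditional probability of this event is at least $c\theta r^{-2}$. By Chebyshev's inequality, with probability tending to one there are at least $c\theta r^{-2}L^d$ such pairs for each $r$.

We discard a pair if one of its members hits a third particle before time $2\theta$. At the first such collision the straight paths of the two members, continued forward or backward, touch within time $2\theta$ with $\gamma\ge r$ and $|w|\le2$. For given velocities, this confines the other member to a volume $C\theta r^{-2}$. The flux integral and the bound on the three-particle correlation function then show that the mean number of discarded $r$-pairs is at most $C\theta^2r^{-2}L^d$.

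Give each $r$-pair the weight $r^2$. The total weight is at least $c\theta KL^d$, and the mean discarded weight is at most $C\theta^2KL^d$. By Markov's inequality, a weight of at least $c\theta KL^d/2$ remains, except with probability $C\theta+o(1)$.

By (2), the members of a remaining $r$-pair have $|\delta p_i|\ge r-12\ge r/2$ throughout $[\theta,2\theta]$. From (16) we obtain

$$
\liminf_{L\to\infty}\ \mathsf P\big(|\delta\Gamma(t)|^2\ge c\theta^2KL^d\big)\ge1-C\theta .
$$

The constants do not depend on $K$ or $\theta$. We may take $\theta$ small and then $K$ large, so $|\delta\Gamma(t)|^2/L^d\to\infty$ in probability.

*Typical contributions are bounded.* Take a large $V$, independent of $L$, and use the steps and groups of Section 2. We call a particle *fast* in a step if its path length $D_i$ during that step exceeds $V\tau$. In each step we mark

- all particles that start within distance $2+D_i$ of a fast particle $i$;
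- all members of groups with more than $V^2$ particles;
- all members of groups that take part in more than $H$ collisions, or in a collision with $\gamma|w|>H$.

By Jensen's inequality and stationarity, $\mathsf E\sum_i\exp(D_i^2/4\tau^2)\le CL^d$. The first rule therefore marks at most $CL^de^{-V^2/8}$ particles on average. The same bound holds for the second rule by (4).

The mean number of collisions in a step is at most $CL^d$, and the mean number with $\gamma|w|>H$ is at most $CL^d/H^2$. Among the groups with at most $V^2$ members, the third rule therefore obeys the same bound if $H=H(V)$ is large enough.

Marks are permanent. In each step we also mark every group that contains a marked particle, which multiplies the number of marks by at most $V^2$. There are at most $CVt+1$ steps. The mean number of particles marked by time $t$ is thus at most

$$
CL^d\,e^{-V^2/8}\,V^{CVt+4}.
$$

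Divided by $L^d$, this tends to zero as $V\to\infty$.

A collision between different groups involves a fast particle, and both partners are then marked by the first rule. A group without marks is therefore isolated during its step. By (1) and (2), the largest $\delta_i$ in such a group grows during the step by a factor that depends only on $V$. By induction over the steps, all particles still unmarked at time $t$ have $\delta_i^2(t)\le C(V,t)$.

The unmarked particles thus carry at most $C(V,t)N$ in total, which is a vanishing fraction of $|\delta\Gamma(t)|^2$. The marked particles form an arbitrarily small fraction of all particles. This proves Theorem 2. ∎

The two theorems do not settle the case in which the noise is absent and the limit $t\to\infty$ is taken first. The constants in Theorem 1 deteriorate as $h\to0$, and Theorem 2 gives no control as $t$ grows. Without noise, the vector and the coming collision angles are functions of the same phase point, and we cannot exclude that the vector is exceptionally small on the pairs about to graze. Soft potentials are not covered either, since they lack the singular factor $\gamma$ on which both proofs depend.
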